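\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{textcase}
\usepackage{enumitem}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{unnumberedtheorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{unnumberedlemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Exp}{exp}

\numberwithin{equation}{section}

\title{A short construction of pseudocompact MAD families under
  \texorpdfstring{\NoCaseChange{$\mathfrak b=\mathfrak c$}}{b=c}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Rodrigues and Ynone:
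under $\mathfrak b=\mathfrak c$, each infinite almost disjoint family with
fewer than $\mathfrak c$ members is contained in a maximal one for which the
Vietoris hyperspace of the Isbell--Mr\'owka space is pseudocompact.
\end{abstract}

\maketitle

\section{Introduction}

The nonempty closed subsets of a space $X$ carry a natural topology, due to
Vietoris \cite{Vietoris}, and the resulting hyperspace $\Exp(X)$ is compact
whenever $X$ is. Pseudocompactness does not pass to the hyperspace so readily.
Ginsburg \cite{Ginsburg} showed that, for Tychonoff $X$, pseudocompactness of
$\Exp(X)$ implies that of all finite powers of $X$, and he raised the question
of how it compares with pseudocompactness of $X^\omega$.

Hru\v s\'ak, Hern\'andez-Hern\'andez and Mart\'inez-Ruiz \cite{HHM} took up
this question for the Isbell--Mr\'owka space $\Psi(\mathcal A)$ of an infinite
almost disjoint family $\mathcal A$. Here the countable power is pseudocompact
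exactly when $\mathcal A$ is maximal (MAD). Call a MAD family $\mathcal A$
\emph{pseudocompact} when $\Exp(\Psi(\mathcal A))$ is pseudocompact. They
proved that all MAD families are pseudocompact under $\mathfrak p=\mathfrak c$
and that some are not under $\mathfrak h<\mathfrak c$. They also posed the
following problem, which is still open as far as we know.

\begin{problem}
Is the existence of a pseudocompact MAD family a theorem of ZFC?
\end{problem}

There are several partial answers. Rodrigues and Tomita \cite{RT} obtained
examples of size $\omega_1<\mathfrak c$ by forcing. Guzm\'an, Hru\v s\'ak,
Rodrigues, Todor\v cevi\'c and Tomita \cite{GHRTT} studied \emph{generic
existence}, the assertion that every infinite almost disjoint family of size
below $\mathfrak c$ lies in a pseudocompact MAD family. They derived it from
the existence of a simple $P_{\mathfrak c}$-point and showed that it
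consistently fails. Corral and Rodrigues constructed pseudocompact MAD families
from $\mathfrak{ap}=\mathfrak c$ and from $\diamondsuit(\mathfrak b)$; for
their work we rely on the account in \cite{RY}. Most recently, Rodrigues and
Ynone established generic existence from $\mathfrak b=\mathfrak c$.

\begin{theorem}[{Rodrigues--Ynone \cite[Theorem~1.4]{RY}}]\label{thm:main}
Assume $\mathfrak b=\mathfrak c$. Then each infinite almost disjoint family
with fewer than $\mathfrak c$ members is contained in a pseudocompact MAD
family.
\end{theorem}

Our purpose is to give a simpler proof. The only earlier one we know, that of
\cite{RY}, builds accumulation points in the hyperspace together with the
family. For every sequence of disjoint finite sets, it carries through the
recursion a subfamily that is maximal with centered traces on that sequence.
Enlarging these subfamilies requires a result on $P^+$-ideals and the
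inequalities $\mathfrak b\leq\mathfrak d$ and $\mathfrak b\leq\mathfrak a$.

The recursion below builds only the family itself, and aims at a single
property of pairs of sequences (Definition~\ref{def:linking}). The accumulation
points are found afterwards, in ZFC: once one has passed to a suitable
subsequence, \emph{any} free ultrafilter yields a limit. Centered traces,
$P^+$-ideals and the cardinals $\mathfrak d$ and $\mathfrak a$ are thus no
longer needed, and neither is the reduction to disjoint sequences in
\cite[Proposition~2.1]{RT}. The hypothesis $\mathfrak b=\mathfrak c$ enters
through one application of the definition of $\mathfrak b$.

Several ingredients come from earlier work, although we prove all that we use.
Lemma~\ref{lem:extension} is a variant of the selector lemma
\cite[Lemma~4.1]{RY}. From that paper we also keep the idea of meeting two
requirements with a union of two sets, and the cofinal listing of
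requirements, which it attributes to Corral and Rodrigues. Diagonal
subsequences, and a separate case for sequences covered by finitely many
members of the family, occur in \cite[Section~3]{RT}. Ultrafilter limits are
used for this problem in \cite[Lemma~2.3]{GHRTT}. The one we take is the
familiar limit in Fell's compact topology on closed sets \cite{Fell}, and our
task is to show that it is also a Vietoris limit.

\section{Preliminaries}

``Almost all'' means all but finitely many. We identify $k\in\omega$ with
$\{0,\dots,k-1\}$ and set $\max\varnothing=0$. The relations $\subseteq^*$ and
$=^*$ are inclusion and equality modulo finite sets. A family $\mathcal A$ of
infinite subsets of $\omega$ is \emph{almost disjoint} (AD) if any two of its
members have finite intersection. For $Y\subseteq\omega$, let
\[
 \mathcal A(Y)=\{a\in\mathcal A: a\cap Y\text{ is infinite}\},
\]
and write $Y\perp\mathcal A$ when $\mathcal A(Y)=\varnothing$. An infinite AD
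family is \emph{MAD} if $Y\perp\mathcal A$ holds only for finite $Y$. The
cardinal $\mathfrak b$ is the least size of a subset of $\omega^\omega$ that is
unbounded under eventual domination; see \cite{Blass}.

In the space $\Psi(\mathcal A)=\omega\mathbin{\dot\cup}\mathcal A$, the points
of $\omega$ are isolated, and the compact sets $\{a\}\cup(a\setminus k)$,
$k\in\omega$, form a local base at $a\in\mathcal A$. The closure of
$Y\subseteq\omega$ is $\overline Y=Y\cup\mathcal A(Y)$. We note that
\begin{equation}\label{eq:compact}
 \text{if $\mathcal A$ is MAD and $\mathcal A(Y)$ is finite, then
 $\overline Y$ is compact.}
\end{equation}
Indeed, $Y\setminus\bigcup\mathcal A(Y)$ is finite by maximality, so
$\overline Y$ is a closed subset of the union of a finite set and finitely many
sets $\{a\}\cup a$.

A base for $\Exp(\Psi(\mathcal A))$ consists of the sets
$\langle U_0,\dots,U_m\rangle$, where the $U_i$ are open in $\Psi(\mathcal A)$.
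Here $\langle U_0,\dots,U_m\rangle$ is the collection of closed sets that lie
in $\bigcup_{i\leq m}U_i$ and meet each $U_i$. Since every nonempty $U_i$
contains a natural number, the nonempty finite subsets of $\omega$ are dense in
the hyperspace. Pseudocompactness means that there is no unbounded continuous
map to $\mathbb R$.

From now on, $C=(C_n)_{n\in\omega}$ and $D=(D_n)_{n\in\omega}$ denote sequences
of finite subsets of $\omega$. Their terms may overlap and may be empty.

\begin{definition}\label{def:linking}
A set $a\subseteq\omega$ \emph{follows} $C$ if $\max(a\cap C_n)\to\infty$. The
sequence $C$ is \emph{rich} for an AD family $\mathcal A$ if infinitely many
members of $\mathcal A$ follow it. The family $\mathcal A$ is \emph{linking}
if, whenever $C$ and $D$ are rich for $\mathcal A$, some member of $\mathcal A$
follows both.
\end{definition}

Thus $a$ follows $C$ exactly when, for every $k$, the set $a\setminus k$ meets
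almost all $C_n$. In that case $a$ is infinite, and every $a'\supseteq^*a$
follows $C$ too. The basic example is the sequence of initial segments of a set
$Y\subseteq\omega$:
\begin{equation}\label{eq:segments}
 a\text{ follows }(Y\cap n)_{n\in\omega}
 \quad\Longleftrightarrow\quad a\cap Y\text{ is infinite}.
\end{equation}

\begin{lemma}\label{lem:thinning}
Let $\mathcal A$ be AD. For every $C$ there is an infinite $I\subseteq\omega$
such that either $\mathcal A(\bigcup_{n\in I}C_n)$ is finite or the subsequence
$(C_n)_{n\in I}$ is rich for $\mathcal A$.
\end{lemma}

\begin{proof}
Suppose that the first alternative fails for every infinite $I$. Let
$I_0=\omega$. Given an infinite set $I_i$, choose
$b_i\in\mathcal A(\bigcup_{n\in I_i}C_n)$ different from all $b_j$ with $j<i$.
The numbers $\max(b_i\cap C_n)$, $n\in I_i$, are unbounded, so they tend to
infinity along some infinite $I_{i+1}\subseteq I_i$. Finally, take an infinite
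$I$ with $I\subseteq^*I_i$ for all $i$. Every $b_i$ follows $(C_n)_{n\in I}$.
\end{proof}

The next criterion is a theorem of ZFC.

\begin{proposition}\label{prop:criterion}
Every linking MAD family is pseudocompact.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be a linking MAD family, and suppose that
$\varphi:\Exp(\Psi(\mathcal A))\to\mathbb R$ is continuous and unbounded. By
density, there are nonempty finite $C_n\subseteq\omega$ with
$|\varphi(C_n)|\to\infty$. Passing to a subsequence by
Lemma~\ref{lem:thinning}, we may assume that $\mathcal A(\bigcup_nC_n)$ is
finite or that $C$ is rich for $\mathcal A$.

Fix any free ultrafilter $p$ on $\omega$. Call an open set
$V\subseteq\Psi(\mathcal A)$ \emph{negligible} if
$\{n:C_n\cap V=\varnothing\}\in p$, and let $K$ be the complement of the union
of all negligible sets. Then $K$ is closed, and it contains every member of
$\mathcal A$ that follows $C$. We claim that
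\begin{equation}\label{eq:upper}
 \{n:C_n\subseteq U\}\in p\qquad\text{for every open }U\supseteq K.
\end{equation}

Given $U$, put $Y=(\bigcup_nC_n)\setminus U$. Suppose that $\mathcal A(Y)$ is
infinite. Then so is $\mathcal A(\bigcup_nC_n)$, and therefore $C$ is rich. By
\eqref{eq:segments}, $(Y\cap n)_{n\in\omega}$ is rich as well. As $\mathcal A$
is linking, some $a\in\mathcal A$ follows $C$ and has infinite intersection
with $Y$. But then $a\in K\subseteq U$, so $a\subseteq^*U$, which is impossible
because $Y\cap U=\varnothing$.

Hence $\mathcal A(Y)$ is finite, and $\overline Y$ is compact by
\eqref{eq:compact}. Being disjoint from $U\supseteq K$, it is covered by
negligible sets, and so by finitely many of them. It follows that
$\{n:C_n\cap Y=\varnothing\}\in p$, which is \eqref{eq:upper}.

Since the $C_n$ are nonempty, \eqref{eq:upper} fails for $U=\varnothing$. So
$K\neq\varnothing$, and $K$ is a point of the hyperspace. Choose a basic
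neighborhood $\langle U_0,\dots,U_m\rangle$ of $K$ on which $\varphi$ is
bounded. Each $U_i$ meets $K$ and is therefore not negligible, so
$\{n:C_n\cap U_i\neq\varnothing\}\in p$. Together with \eqref{eq:upper} for
$U=\bigcup_{i\leq m}U_i$, this gives $C_n\in\langle U_0,\dots,U_m\rangle$ for
infinitely many $n$, contradicting $|\varphi(C_n)|\to\infty$.
\end{proof}

\section{The construction}

We need one fact about small families. Its proof is in
Section~\ref{sec:extension}.

\begin{lemma}\label{lem:extension}
If $C$ is rich for an AD family $\mathcal A$ of size less than $\mathfrak b$,
then some $w\perp\mathcal A$ follows $C$.
\end{lemma}

By Proposition~\ref{prop:criterion}, the following statement implies
Theorem~\ref{thm:main}.

\begin{unnumberedtheorem}
Assume $\mathfrak b=\mathfrak c$. Then each infinite AD family $\mathcal A_0$
with fewer than $\mathfrak c$ members is contained in a linking MAD family.
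\end{unnumberedtheorem}

\begin{proof}
List the pairs of sequences of finite subsets of $\omega$ as
$(C^\alpha,D^\alpha)$, $\alpha<\mathfrak c$, with every pair repeated cofinally
often. Starting from $\mathcal A_0$, define an increasing chain of AD families,
taking unions at limit stages. If some set $a\perp\mathcal A_\alpha$ follows
both $C^\alpha$ and $D^\alpha$, choose one and let
$\mathcal A_{\alpha+1}=\mathcal A_\alpha\cup\{a\}$. Otherwise let
$\mathcal A_{\alpha+1}=\mathcal A_\alpha$. Put
$\mathcal A=\bigcup_{\alpha<\mathfrak c}\mathcal A_\alpha$.

To see that $\mathcal A$ is MAD, suppose that $Y\perp\mathcal A$ is infinite,
and take $\alpha$ with $C^\alpha=D^\alpha=(Y\cap n)_{n\in\omega}$. The set $Y$
itself was eligible at stage $\alpha$, so a set following $C^\alpha$ was added.
By \eqref{eq:segments}, that set has infinite intersection with $Y$, a
contradiction.

To see that $\mathcal A$ is linking, let $C$ and $D$ be rich for $\mathcal A$.
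Countably many members witness this, and $\mathfrak c$ has uncountable
cofinality. Hence there is $\alpha$ such that $(C^\alpha,D^\alpha)=(C,D)$ and
both sequences are already rich for $\mathcal A_\alpha$. Since
$|\mathcal A_\alpha|\leq|\mathcal A_0|+|\alpha|<\mathfrak c=\mathfrak b$,
Lemma~\ref{lem:extension} provides $v\perp\mathcal A_\alpha$ following $C$ and
$w\perp\mathcal A_\alpha$ following $D$. Then $v\cup w$ was eligible at stage
$\alpha$, so a set following both $C$ and $D$ was added.
\end{proof}

\section{Proof of the extension lemma}\label{sec:extension}

We now return to Lemma~\ref{lem:extension}. The first half of its proof is the
classical way of separating countably many sets from fewer than $\mathfrak b$
sets almost disjoint from them.

\begin{unnumberedlemma}
If $C$ is rich for an AD family $\mathcal A$ of size less than $\mathfrak b$,
then some $w\perp\mathcal A$ follows $C$.
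\end{unnumberedlemma}

\begin{proof}
Let $b_0,b_1,\dots$ be distinct members of $\mathcal A$ that follow $C$, and
let $\mathcal A'=\mathcal A\setminus\{b_i:i\in\omega\}$. As
$|\mathcal A'|<\mathfrak b$, there is $g\in\omega^\omega$ such that each
$a\in\mathcal A'$ satisfies $\max(a\cap b_i)<g(i)$ for almost all $i$. Put
\[
 d_i=\{x\in b_i:x\geq g(i)\}\setminus\bigcup_{j<i}b_j.
\]
The sets $d_i$ are pairwise disjoint, and $d_i=^*b_i$. Each $a\in\mathcal A'$
meets only finitely many of them, and meets each in a finite set. Thus
$\bigcup_id_i\perp\mathcal A'$.

Every $d_i$ meets almost all $C_n$. In particular, for almost all $n$ we can
choose a point $x_n\in C_n\cap d_i$, where $i$ is the \emph{largest} index with
$C_n\cap d_i\neq\varnothing$; a largest one exists because $C_n$ is finite and
the $d_i$ are disjoint. Let $w$ be the set of chosen points. Then
$w\perp\mathcal A'$.

If $C_n$ meets $d_{j+1}$, then $x_n\notin d_j$. So, for each $j$, we have
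$x_n\in d_j$ for only finitely many $n$. This shows that $w\cap b_j$ is finite,
whence $w\perp\mathcal A$. It also shows that $n\mapsto x_n$ is finite-to-one.
Therefore $x_n\to\infty$, and $w$ follows $C$.
\end{proof}

\end{document}
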